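\documentclass[12pt,english,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\operatorname{val}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\bigO}{\operatorname{O}}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\renewcommand{\geq}{\geqslant}
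\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}

\NumberTheoremsIn{subsection}

\title{Dense orbits and return times in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $f$ be a rational self-map of a variety over an algebraically closed field of characteristic $p$. We prove that if $f$ has a periodic point whose multipliers are multiplicatively independent, then $f$ has a Zariski dense orbit. In characteristic zero this is a theorem of Amerik, Bogomolov and Rovinsky, which rests on a linearization that diverges in characteristic $p$. We also show that the times at which an orbit near such a point visits a subvariety $V$ form finitely many arithmetic progressions, together with a set that has $\bigO((\log N)^{\dim V})$ elements in any interval of length $N$. The exponent is optimal. We obtain the same bound for general analytic maps that are congruent to the identity.
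\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Let $K$ be an algebraically closed field, let $X$ be a smooth irreducible quasi-projective variety of dimension $d$ over $K$, and let $f$ be a dominant rational self-map of $X$. The Zariski dense orbit problem asks whether some $x \in X(K)$ has a well-defined and dense orbit. The dynamical Mordell-Lang problem asks for a description of the return set $\{ n \geq 0 : f^n(x) \in V\}$ of an orbit to a closed subset $V$. We say that $o \in X(K)$ is an \'etale periodic point if $f$ is defined and \'etale along the orbit of $o$, and $f^m(o)=o$ for some $m \geq 1$. Its multipliers are the eigenvalues of $df^m$ on $T_o X$, and its rank is the rank of the subgroup of $K^\times$ that they generate.

Over $\overline{\mathbf{Q}}$, both problems are solved near a periodic point of rank $d$. Amerik, Bogomolov and Rovinsky \cite{ABR11} proved that there is a dense orbit, and Ghioca and Tucker \cite{GT09} proved that the return sets of $p$-adically nearby orbits are finite unions of arithmetic progressions. They linearize $f$ by a theorem of Herman and Yoccoz \cite{HY83}, so that $n \mapsto f^n(x)$ becomes a locally analytic function on $\Zp$ and Skolem's method applies. Such a parametrization exists much more generally (\cite{BGT10}, \cite{P14}).

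In the rest of this paper, $K$ has characteristic $p$. An orbit is then at best a continuous function of $n \in \Zp$, and the linearizing series diverges already for $\lambda y+y^2$ if $p \neq 2$ and $0<|\lambda-1|<1$ (see \cite{L04}). In the introduction of \cite{X23}, Xie points out that very basic cases of both problems are open for lack of an analytic parametrization. He hopes that some of its consequences survive, and expects that a general map has a dense orbit as soon as $K \neq \Fpbar$. We show that the theorem of Amerik, Bogomolov and Rovinsky does survive (theorem \ref{dense}).

\begin{enonce*}{Theorem A}
Suppose that $f$ has an \'etale periodic point of rank $r \geq 1$.
\begin{enumerate}
\item There is a Zariski dense set of $x \in X(K)$ whose orbit is well-defined and has a closure of dimension $\geq r$. In particular, if $r=d$, then $f$ has a Zariski dense orbit.
\item If $f$ is birational and $r \geq d-1$, then $f$ has a Zariski dense orbit or a nonconstant invariant rational function.
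\end{enumerate}
\end{enonce*}

The theorem applies to $K = \overline{\Fp(t)}$. It does not require a valuation for which all the multipliers are attracting, or all repelling. Such a valuation would remove the small divisors, but in general there is none. Dense orbits in characteristic $p$ were previously obtained for self-maps of certain algebraic groups \cite{GS23}, and in \cite{X23} for automorphisms of projective surfaces, for endomorphisms whose first dynamical degree exceeds the others, and after adjoining $d$ transcendental elements to $K$.

The theorem of Ghioca and Tucker is false as stated in characteristic $p$, even for linear maps, since sets such as $\{p^a+p^b\}$ are return sets \cite{D07}. More exotic ones have been found since (\cite{XY25}, \cite{GY26}), but they are still small. We say that a set of integers is $e$-sparse if there is a constant $C$ such that it contains at most $C (\log N)^e$ out of any $N \geq 2$ consecutive integers. Ghioca, Ostafe, Saleh and Shparlinski \cite{GOSS21} proved that for regular self-maps of a semiabelian variety defined over a finite field, return sets are $\dim V$-sparse up to finitely many arithmetic progressions. Other results concern maps of bounded degree \cite{XY25}, lifts of Frobenius \cite{Y24}, and curves under hypotheses that allow height arguments (\cite{X23}, \cite{XY26}). For arbitrary maps, the exceptional set is known to have Banach density zero \cite{BGT15}. Our second result (theorem \ref{global}) needs no group structure, and no hypothesis on the degrees of $f$.

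\begin{enonce*}{Theorem B}
If $o$ is an \'etale periodic point of rank $r \geq 1$, there is a valuation on $K$ with the following properties.
\begin{enumerate}
\item For all $x$ in a nonempty open subset of $X(K)$, the return set of $x$ to any closed $V$ of dimension $<r$ is $\dim V$-sparse.
\item If $r=d$, then for all $x$ in a neighborhood of $o$ and all closed $V$, the return set is the union of finitely many arithmetic progressions and of a $\dim V$-sparse set.
\end{enumerate}
If $K=\overline{\Fp(t)}$, we can take any nontrivial valuation for which the multipliers are units.
\end{enonce*}

The exponent $\dim V$ cannot be lowered (example \ref{sharp}). Both problems remain open for general $f$, and we do not determine the exact shape of the sparse sets.

Here is the idea of the proofs. Let $\sigma$ be the action of an iterate of $f$ on analytic functions near $o$. The identity $\sigma^{p^m}-1 = (\sigma-1)^{p^m}$ shows that the valuation of $\sigma^{p^m}-1$ grows like $p^m$. We find subalgebras on which $\sigma^{p^m}-1$, suitably normalized, approaches a derivation at a comparable rate. If two return times to $V$ are congruent modulo a large power of $p$, the orbit is then extremely close to the locus where this derivation is tangent to $V$. This allows us to count approximate return times by induction on $\dim V$. Approximations of $g^{p^m}-1$ by derivations have been used before to classify invariant ideals, notably by Chai \cite{C08} and Ardakov \cite{A12}.

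The same counting argument applies in the absence of a periodic point. Let $\CC$ be the completion of an algebraic closure of $\Fp(\!(t)\!)$, and let $F(y) = y + t \cdot h(y)$ with $h_1,\hdots,h_d \in \OO_\CC\langle y_1,\hdots,y_d \rangle$. Let $D$ be the reduction of the vector field $\sum_i h_i \, \partial/\partial y_i$, and let $W_D = \det (D^{p^j} y_i)_{1 \leq i,j \leq d}$. This polynomial is nonzero for a general $D$. The following is theorem \ref{nearid}.

\begin{enonce*}{Theorem C}
If $x \in \OO_\CC^d$ and $W_D(\overline{x}) \neq 0$, the return set of $x$ to any proper closed analytic subset $V$ of $\OO_\CC^d$ is $\dim V$-sparse.
\end{enonce*}

As a consequence, we get dense orbits over $\overline{\Fp(t)}$ for some maps defined over $\Fpbar$, whose multipliers at $\Fpbar$-points are all roots of unity (coro \ref{parab}).

\section{Zeros of analytic functions along an orbit}
\label{seccount}

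This section reduces the counting of return times to a property of prime ideals. Let $\CC$ be any algebraically closed field of characteristic $p$ that is complete for a nontrivial real valuation $\val$. It contains $\Fpbar$. Let $\OO_\CC$ be its ring of integers and $\mm_\CC$ the maximal ideal.

\subsection{Operators on the Tate algebra}
\label{subop}

If $T$ is a continuous linear operator on a $\CC$-Banach space, let $\val(T) = \inf_{\phi \neq 0} (\val(T\phi)-\val(\phi))$. We have $\val(ST) \geq \val(S)+\val(T)$. If $S$ and $T$ commute, then $S^{p^m}-T^{p^m} = (S-T)^{p^m}$, so that
\begin{equation}
\label{frob}
\val(S^{p^m}-T^{p^m}) \geq p^m \cdot \val(S-T).
\end{equation}

\begin{lemm}
\label{teich}
Let $q>1$ be a power of $p$. If $\val(T^q-T) \geq c > 0$, then $\{T^{q^j}\}_{j \geq 0}$ converges to an operator $\xi$ that commutes with $T$, and we have $\xi^q=\xi$ and $\val(T-\xi) \geq c$.
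\end{lemm}

\begin{proof}
By \eqref{frob}, we have $\val(T^{q^{j+1}}-T^{q^j}) \geq c q^j$ for all $j \geq 0$.
\end{proof}

Let $R = \CC\langle y_1,\hdots,y_d \rangle$ with its Gauss valuation, and let $\BB = \OO_\CC^d$. The ring $R$ is Noetherian and Jacobson, its ideals are closed, and its maximal ideals correspond to the points of $\BB$ (see \cite{BGR84}). It is also excellent \cite{K69}. We write $V(I) \subset \BB$ for the zero set of an ideal $I$. All derivations are $\CC$-linear.

\begin{lemm}
\label{tangent}
Let $\pp$ be a prime ideal of $R$ that is stable under derivations $\theta_1,\hdots,\theta_s$ of $R$. If there are $\phi_1,\hdots,\phi_s \in R$ with $\det(\theta_i \phi_j) \notin \pp$, then $\dim R/\pp \geq s$.
\end{lemm}

\begin{proof}
The regular locus of $R/\pp$ is open and nonempty, so it contains a closed point $x$ at which the determinant does not vanish. The maps $\phi \mapsto (\theta_i \phi)(x)$ are $s$ independent tangent vectors to $V(\pp)$ at $x$.
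\end{proof}

If $I$ is an ideal of $R$ and $x \in \BB$, let $\prox_I(x) = \inf \{ \val(\phi(x)) : \phi \in I,\ \val(\phi) \geq 0\}$. We have $\prox_I(x) = +\infty$ if and only if $x \in V(I)$, and $\prox_R = 0$.

\begin{lemm}
\label{prox}
Let $I$ be an ideal of $R$.
\begin{enumerate}
\item If $I$ contains a product of ideals $I_1 \cdots I_s$, then $\prox_I \leq \prox_{I_1} + \cdots + \prox_{I_s}$.
\item If $\psi \in R$, there is a constant $C$ such that for all $x \in \BB$,
\[ \prox_{I+R\psi}(x) \geq \min(\prox_I(x),\val(\psi(x))) - C. \]
\end{enumerate}
\end{lemm}

\begin{proof}
For (1), evaluate products $\phi_1 \cdots \phi_s$ with $\phi_i \in I_i$. For (2), apply the open mapping theorem to $I \oplus R \to I + R\psi$. It gives a $C$ such that every element of $I+R\psi$ of valuation $\geq 0$ can be written as $\phi + a \psi$ with $\phi \in I$ and $\val(\phi), \val(a) \geq -C$.
\end{proof}

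\subsection{Limit derivations}
\label{sublim}

Let $F : \BB \to \BB$ be given by $F_1,\hdots,F_d \in R$ of valuation $\geq 0$, and let $\sigma(\phi) = \phi \circ F$. We have $\val(\sigma) \geq 0$. If $F'$ is another such map and $\val(F_i-F'_i) \geq \delta$ for all $i$, then $\val(\sigma-\sigma') \geq \delta$, as one checks on monomials.

We assume that $\val(\sigma-1)>0$. By \eqref{frob}, $\val(\sigma^{p^m}-1) \geq p^m \val(\sigma-1)$. Hence the action of $\ZZ$ extends to $\Zp$, and every element of $R$ is a super-H\"older vector in the sense of \cite{BR25}. In particular, $F^{p^m}(x) \to x$ for all $x \in \BB$. We need the leading term in this estimate.

\begin{defi}
\label{deflim}
A limit derivation of $\sigma$ is a pair $(A,\xi)$, where $A$ is a closed $\sigma$-stable subalgebra of $R$ and $\xi : A \to A$ is a continuous derivation, such that
\begin{enumerate}
\item $\xi^q=\xi$ for some power $q>1$ of $p$;
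\item there exist a nonzero $\alpha \in \mm_\CC$ and $c>0$ such that, as operators on $A$,
\[ \val\left(\alpha^{-p^m}(\sigma^{p^m}-1) - \xi^{p^m}\right) \geq c p^m \quad\text{for all $m \gg 0$.} \]
\end{enumerate}
A prime ideal $\pp$ of $R$ is transverse if $\xi(\pp \cap A) \not\subset \pp$ for some limit derivation $(A,\xi)$.
\end{defi}

\begin{lemm}
\label{firstorder}
If $(A,\xi)$ is a limit derivation then, after decreasing $c$, we have for all $m \gg 0$ and all integers $u \geq 1$
\[ \val\left(\alpha^{-p^m}(\sigma^{up^m}-1) - u \xi^{p^m}\right) \geq c p^m \quad\text{on $A$.} \]
\end{lemm}

\begin{proof}
Let $\Delta = \sigma^{p^m}-1$. The operators $\xi^{p^m}$ take finitely many values, so that $\val(\Delta) \geq p^m \val(\alpha) - \bigO(1)$ on $A$. The operator $\sigma^{up^m}-1-u\Delta$ belongs to $\Delta^2 \cdot \ZZ[\sigma]$, and therefore has valuation $\geq 2p^m \val(\alpha) - \bigO(1)$ on $A$, uniformly in $u$.
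\end{proof}

\subsection{Counting return times}
\label{subcount}

Let $U$ be a subset of $\BB$ such that $F(U) \subset U$. We say that a prime ideal $\pp$ avoids $U$ if $\prox_\pp$ is bounded on $U$. If $x \in U$ and $v>0$, let
\[ S_x(I,v) = \{ n \geq 0 : \prox_I(F^n(x)) \geq v \}. \]

\begin{theo}
\label{count}
Let $I$ be a proper ideal of $R$, such that every prime ideal containing $I$ is transverse or avoids $U$. If $\eps>0$, there is a constant $C$ such that for all $x \in U$ and $k \geq 1$, the set $S_x(I,\eps p^k)$ meets at most $C k^{\dim R/I}$ residue classes modulo $p^k$.
\end{theo}

\begin{proof}
We argue by induction on $e=\dim R/I$, for all $\eps$ at once. The ideal $I$ contains a product $\pp_1 \cdots \pp_s$ of primes that contain $I$. By lemma \ref{prox}, $S_x(I,\eps p^k)$ is contained in the union of the $S_x(\pp_i,\eps p^k/s)$. We can therefore assume that $I=\pp$ is prime. If $\pp$ avoids $U$, the sets $S_x(\pp,\eps p^k)$ are all empty for $k \gg 0$, and we are done.

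Otherwise, let $(A,\xi)$ be a limit derivation that does not preserve $\pp \cap A$, and write $q=p^a$. If $0 \leq i < a$, then $\xi$ is a power of $\xi^{p^i}$, so that $\xi^{p^i}$ does not preserve $\pp \cap A$ either. Choose $\phi_i \in \pp \cap A$ with $\val(\phi_i) \geq 0$ and $\psi_i = \xi^{p^i} \phi_i \notin \pp$. Let $I_i = \pp + R \psi_i$. Either $I_i=R$, or $\dim R/I_i \leq e-1$ and the induction hypothesis applies to $I_i$.

Let $\alpha$ and $c$ be as in lemma \ref{firstorder}, and let $m_0 \geq 1$ be a large integer, independent of $x$ and $k$, such that $\eps p^{m_0} \geq c + \val(\alpha)$. We can assume that $k > 2m_0$. Let $S = S_x(\pp,\eps p^k)$ and $x_n = F^n(x)$. We say that a class modulo $p^m$ splits if it contains two elements of $S$ that differ modulo $p^{m+1}$.

Take $m_0 \leq m \leq k-m_0$, and suppose that $S$ contains $n$ and $n' = n+up^m$, with $u \geq 1$ prime to $p$. Let $i$ be the remainder of $m$ modulo $a$, so that $\xi^{p^m}=\xi^{p^i}$. We apply lemma \ref{firstorder} to $\phi_i$ and evaluate at $x_n$. This gives
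\[ \val\left( \alpha^{-p^m} (\phi_i(x_{n'})-\phi_i(x_n)) - u \psi_i(x_n) \right) \geq cp^m. \]
Both $\phi_i(x_n)$ and $\phi_i(x_{n'})$ have valuation at least $\eps p^k \geq (c+\val(\alpha))p^m$. Hence $\val(\psi_i(x_n)) \geq cp^m$. We also have $\prox_\pp(x_n) \geq cp^m$. If $m_0$ is large enough, lemma \ref{prox} now shows that $n \in S_x(I_i,cp^m/2)$.

This is impossible if $I_i=R$, which is always the case if $e=0$. If $e \geq 1$, the induction hypothesis shows that $\bigO(m^{e-1})$ classes modulo $p^m$ split. Let $N_m$ be the number of classes modulo $p^m$ that meet $S$. The difference $N_{m+1}-N_m$ is at most $p-1$ times the number of classes modulo $p^m$ that split. Since $N_{m_0} \leq p^{m_0}$, we get $N_{k-m_0} = \bigO(k^e)$ in all cases. Finally, $N_k \leq p^{m_0} N_{k-m_0}$.
\end{proof}

\begin{coro}
\label{sparse}
If $I$ is as in theorem \ref{count} and $x \in U$, the return set of $x$ to $V(I)$ is $(\dim R/I)$-sparse, with a constant that does not depend on $x$.
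\end{coro}

\begin{proof}
The return set is contained in $S_x(I,p^k)$ for all $k$, and $N$ consecutive integers are distinct modulo $p^k$ if $k = \lceil \log N / \log p \rceil$.
\end{proof}

\section{Perturbations of a rotation}
\label{secrot}

Fix $\lambda_1,\hdots,\lambda_d \in 1+\mm_\CC$, not all equal to $1$. We assume that they belong to a subfield of $\CC$ whose residue field is algebraic over $\Fp$. Let $\sigma_0$ be the automorphism of $R$ given by $\sigma_0(y_i) = \lambda_i y_i$, so that $\sigma_0(y^k) = \lambda^k y^k$ for every multi-index $k$. A map that is close to this rotation need not be conjugate to it. We show that it nevertheless preserves a grading of $R$ by a finite $p$-group, and that this grading provides enough limit derivations.

\subsection{The group of eigenvalues}
\label{subeig}

The group $1+\mm_\CC$ is a torsion-free $\Zp$-module. Let $\Lambda$ be the submodule generated by the $\lambda_i$. It is a compact subset of $\CC$, and it is free of some rank $r \geq 1$ over $\Zp$.

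If $w>0$, then $\{\mu \in \Lambda : \val(\mu-1) \geq w\}$ is an open subgroup of $\Lambda$, hence of finite index. The values of $\val(\mu-1)$ on $\Lambda \setminus \{1\}$ therefore form a sequence $w_0<w_1<\cdots$ that tends to $+\infty$. Let $\Lambda_j = \{ \mu \in \Lambda : \val(\mu-1) \geq w_j\}$. These groups have trivial intersection, so by compactness there exists $J$ such that $\Lambda_J \subset \Lambda^p$. Let $G = \Lambda/\Lambda_J$, and let $G_j = \Lambda_j/\Lambda_J$ for $0 \leq j \leq J$.

For $0 \leq j < J$, choose $\mu_j \in \Lambda_j \setminus \Lambda_{j+1}$ and let $\alpha_j = \mu_j-1$. If $\mu \in \Lambda_j$, the reduction of $(\mu-1)/\alpha_j$ is algebraic over $\Fp$ by our assumption. Let $\chi_j(\mu) \in \Fpbar \subset \CC$ be its lift.

\begin{lemm}
\label{chi}
The map $\chi_j : \Lambda_j \to (\Fpbar,+)$ is a homomorphism with kernel $\Lambda_{j+1}$. There exists $c>0$ such that $\val(\mu-1-\alpha_j \chi_j(\mu)) \geq w_j+c$ for all $\mu \in \Lambda_j$.
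\end{lemm}

\begin{proof}
The first claim follows from $\mu\nu-1 = (\mu-1)+(\nu-1)+(\mu-1)(\nu-1)$. For each $\mu \in \Lambda_j$, the element $\mu-1-\alpha_j\chi_j(\mu)$ has valuation $>w_j$. Modulo elements of valuation $\geq w_{j+1}$, it depends only on the class of $\mu$ in the finite group $\Lambda_j/\Lambda_{j+1}$. This gives the second claim.
\end{proof}

\subsection{The invariant grading}
\label{subgrad}

If $\gamma \in G$, let $\pi^0_\gamma$ be the projector of $R$ that fixes $y^k$ if $\lambda^k \in \gamma$, and kills it otherwise. By a theorem of Kaplansky \cite{K50}, every continuous $\CC$-valued function on a compact subset of $\CC$ is a uniform limit of polynomials. We can therefore choose $P_\gamma \in \CC[T]$ such that $\val(P_\gamma(\mu) - \mathbf{1}_\gamma(\mu)) \geq w_J$ for all $\mu \in \Lambda$, where $\mathbf{1}_\gamma$ is the characteristic function of $\gamma$. Take $\nu \geq 0$ such that the coefficients of all the $P_\gamma$ have valuation $\geq -\nu$, and let $\delta = w_J + \nu$. This number depends only on the $\lambda_i$.

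In the rest of \S\ref{secrot}, $F$ is a map such that $\val(F_i - \lambda_i y_i) \geq \delta$ for all $i$. We then have $\val(\sigma-\sigma_0) \geq \delta$, and in particular $\val(\sigma-1)>0$.

\begin{prop}
\label{grading}
There is a decomposition $R = \oplus_{\gamma \in G} R_\gamma$ into closed $\sigma$-stable subspaces, with projectors $\pi_\gamma$, such that
\begin{enumerate}
\item $\val(\pi_\gamma-\pi^0_\gamma) \geq w_J$ for all $\gamma \in G$;
\item $1 \in R_1$ and $R_\beta \cdot R_\gamma \subset R_{\beta\gamma}$ for all $\beta,\gamma \in G$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E_\gamma = P_\gamma(\sigma)$. We have $\val(E_\gamma-P_\gamma(\sigma_0)) \geq \delta-\nu = w_J$. The operator $P_\gamma(\sigma_0)-\pi^0_\gamma$ is diagonal in the orthonormal basis $\{y^k\}$, with entries of valuation $\geq w_J$. Hence $\val(E_\gamma-\pi^0_\gamma) \geq w_J$. The operators
\[ E_\gamma^p-E_\gamma, \qquad E_\gamma^2-E_\gamma, \qquad E_\beta E_\gamma \ \ (\beta \neq \gamma), \qquad 1 - \textstyle\sum_\gamma E_\gamma \]
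therefore have valuation $\geq w_J$. By lemma \ref{teich}, $\pi_\gamma = \lim_m E_\gamma^{p^m}$ exists and satisfies (1). It commutes with $\sigma$. All the $E_\gamma$ commute, so by raising the last three operators to the power $p^m$ and letting $m \to +\infty$, we find that the $\pi_\gamma$ are orthogonal idempotents whose sum is $1$. Let $R_\gamma = \pi_\gamma(R)$. Since $E_1(1) = P_1(1) \in 1+\mm_\CC$, we have $1 \in R_1$.

Now consider the Tate algebra $R \widehat{\otimes} R$ in $2d$ variables. The operator $\sigma_0 \otimes \sigma_0$ is diagonal with eigenvalues in $\Lambda$, and $\val(\sigma \otimes \sigma - \sigma_0 \otimes \sigma_0) \geq \delta$. As above, $P_{\beta\gamma}(\sigma \otimes \sigma)$ differs by an operator of valuation $\geq w_J$ from the projector on the $y^k \otimes y^l$ such that $\lambda^{k+l} \in \beta\gamma$. This projector is the identity on the image of $\pi^0_\beta \otimes \pi^0_\gamma$, so that
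\[ \val\left( (P_{\beta\gamma}(\sigma \otimes \sigma)-1) \cdot (E_\beta \otimes E_\gamma) \right) \geq w_J. \]
The two factors commute. We raise their product to the power $p^m$, apply it to $\phi \otimes \psi$, and take the image under the multiplication map $R \widehat{\otimes} R \to R$, which intertwines $\sigma \otimes \sigma$ and $\sigma$. This shows that
\[ (E_{\beta\gamma}^{p^m}-1)\left(E_\beta^{p^m}(\phi) \cdot E_\gamma^{p^m}(\psi)\right) \to 0. \]
Hence $(\pi_{\beta\gamma}-1)(\pi_\beta(\phi) \cdot \pi_\gamma(\psi))=0$, which proves (2).
\end{proof}

If $0 \leq j \leq J$, let $A_j = \oplus_{\gamma \in G_j} R_\gamma$. This is a closed $\sigma$-stable subalgebra of $R$, and $A_0=R$. If $j<J$, let $\xi_j$ be the operator on $A_j$ that acts on $R_\gamma$ by the scalar $\chi_j(\gamma)$.

\begin{prop}
\label{xij}
If $0 \leq j < J$, then $(A_j,\xi_j)$ is a limit derivation of $\sigma$.
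\end{prop}

\begin{proof}
The operator $\xi_j$ is a derivation because $\chi_j$ is additive, and $\xi_j^q=\xi_j$ if $\Fq$ contains the finitely many values of $\chi_j$. On $A_j$, we have
\[ \sigma-1-\alpha_j\xi_j = \sum_{\gamma \in G_j} (\sigma-1-\alpha_j\chi_j(\gamma)) \, \pi_\gamma. \]
If we replace $\sigma$ by $\sigma_0$ and $\pi_\gamma$ by $\pi_\gamma^0$, the right hand side changes by an operator of valuation $\geq w_J > w_j$. It then becomes diagonal, and has valuation $>w_j$ by lemma \ref{chi}. Therefore $\val(\alpha_j^{-1}(\sigma-1)-\xi_j)>0$ on $A_j$. Since $\sigma$ and $\xi_j$ commute, the proposition follows from \eqref{frob}.
\end{proof}

\begin{prop}
\label{homog}
If a prime ideal $\pp$ of $R$ is not transverse, then $\pp = \oplus_{\gamma \in G} (\pp \cap R_\gamma)$.
\end{prop}

\begin{proof}
We show by descending induction on $j$ that $\pp \cap A_j$ contains the homogeneous components of its elements. This is clear for $j=J$. Take $j<J$. The ideal $\pp \cap A_j$ is stable under $\xi_j$, so it is the sum of its intersections with the eigenspaces of $\xi_j$. By lemma \ref{chi}, these eigenspaces are the $\oplus_{\gamma \in \kappa} R_\gamma$ for $\kappa \in G_j/G_{j+1}$, and $G_j/G_{j+1}$ is killed by $p$.

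Take $\phi = \sum_{\gamma \in \kappa} \phi_\gamma \in \pp$, and suppose that some component $\phi_\beta$ is not in $\pp$. The element $\phi_\beta^{p-1} \phi$ belongs to $\pp \cap A_{j+1}$, and its component of degree $\beta^p$ is $\phi_\beta^p$. By induction $\phi_\beta^p \in \pp$, which is a contradiction.
\end{proof}

\subsection{Return times}
\label{subrotret}

Let $\TT = (\OO_\CC^\times)^d \subset \BB$. We have $F(\TT) \subset \TT$, because $F$ is congruent to the identity modulo $\mm_\CC$.

\begin{theo}
\label{local}
Let $F$ be as above, and let $V$ be a nonempty closed analytic subset of $\BB$.
\begin{enumerate}
\item If $\dim V < r$ and $x \in \TT$, the return set of $x$ to $V$ is $\dim V$-sparse, with a constant that does not depend on $x$.
\item If $r=d$ and $x \in \BB$, then either $V$ contains the orbit of $x$, or the return set of $x$ to $V$ is $\dim V$-sparse.
\end{enumerate}
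\end{theo}

\begin{proof}
Write $V=V(I)$. Since $\Lambda_J \subset \Lambda^p$, every $\ell \in \Hom(\Lambda,\Fp)$ factors through $G$, and defines a derivation $\theta_\ell = \sum_\gamma \ell(\gamma) \pi_\gamma$ of $R$. By prop \ref{homog}, a prime that is not transverse is stable under all the $\theta_\ell$.

We first prove (1). By prop \ref{grading}, we have $\val(\theta_\ell(y_i) - \ell(\lambda_i) y_i)>0$. If $\ell$ runs through a basis of $\Hom(\Lambda,\Fp)$, the matrix $(\ell(\lambda_i))$ has rank $r$, since the $\lambda_i$ generate $\Lambda$. The matrix $(\theta_\ell(y_i))$ therefore has rank $r$ at every point of $\TT$. Let $\pp \supset I$ be a prime that is not transverse. As $\dim R/\pp<r$, lemma \ref{tangent} shows that $V(\pp) \cap \TT$ is empty. By the Nullstellensatz, we can write $1 = \sum a_i \phi_i$ with $\phi_i \in \pp$ and $a_i \in \CC\langle y_1^{\pm 1},\hdots,y_d^{\pm 1}\rangle$. The $a_i$ are bounded on $\TT$, so $\pp$ avoids $\TT$. We conclude by coro \ref{sparse}.

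We now prove (2). In this case, the $\lambda_i$ form a basis of $\Lambda$. Let $\gamma_i \in G$ be the class of $\lambda_i$, and let $z_i = \pi_{\gamma_i}(y_i)$. We have $\val(z_i-y_i)>0$, so that $R = \CC\langle z_1,\hdots,z_d\rangle$. Each $z^k$ is homogeneous, and $R_\gamma$ is the closed span of the $z^k$ such that $\lambda^k \in \gamma$. If $\lambda^k \in \gamma_i$, then $k_i \equiv 1 \bmod p$. Hence $z_i$ divides every element of $R_{\gamma_i}$, and in particular $\sigma(z_i) = z_i u_i$ with $u_i \in R$. We have $\val(u_i-1)>0$, because $\val(\sigma-1)>0$. The function $\val(z_i(\cdot))$ is therefore constant along every orbit.

If $\Sigma \subset \{1,\hdots,d\}$, let $\qq_\Sigma$ be the prime ideal generated by the $z_i$ with $i \in \Sigma$. Let $\pp$ be a prime that is not transverse, and let $\Sigma = \{ i : z_i \in \pp\}$. The basis of $\Hom(\Lambda,\Fp)$ that is dual to the $\lambda_i$ gives the derivations $z_i \, \partial/\partial z_i$. Lemma \ref{tangent}, applied to those with $i \notin \Sigma$, shows that $\dim R/\pp \geq d-|\Sigma|$. Hence $\pp=\qq_\Sigma$.

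Let $U$ be the orbit of $x$, and let $\qq=\qq_{\Sigma(x)}$ where $\Sigma(x) = \{ i : z_i(x)=0\}$. We have $U \subset V(\qq)$. If $I \subset \qq$, then $U \subset V$. Otherwise, a prime that contains $I+\qq$ and is not transverse contains some $z_i$ with $z_i(x) \neq 0$, and so it avoids $U$. The return sets of $x$ to $V$ and to $V(I+\qq)$ are equal. They are empty if $I+\qq=R$, and if not we conclude by coro \ref{sparse}.
\end{proof}

\section{Rational self-maps}
\label{secglob}

We return to the setting of the introduction. Let $o$ be an \'etale periodic point of $f$, of rank $r \geq 1$, with multipliers $\lambda_1,\hdots,\lambda_d \in K^\times$.

\subsection{Adapted valuations}
\label{subadapt}

We say that a real valuation on $K$ is adapted to $o$ if the $\lambda_i$ are units, the residue field of $\Fp(\lambda_1,\hdots,\lambda_d)$ is a finite field $\Fq$, and the $\lambda_i^{q-1}$ generate a $\Zp$-module of rank $r$ in the completion of $K$. For global fields, the next result is the function field analogue of Leopoldt's conjecture (see \cite{K93}).

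\begin{prop}
\label{adapted}
Adapted valuations exist. If $K=\overline{\Fp(t)}$, every nontrivial valuation for which the $\lambda_i$ are units is adapted.
\end{prop}

\begin{proof}
Let $L=\Fp(\lambda_1,\hdots,\lambda_d)$. Let $Y$ be a smooth affine variety over $\Fp$ with function field $L$, on which the $\lambda_i$ are units. Choose a closed point of $Y$ and local parameters $s_1,\hdots,s_n$ there, so that $\OO(Y) \subset \Fq\dcroc{s_1,\hdots,s_n}$. Give the $s_i$ positive weights that are linearly independent over $\mathbf{Q}$. This defines a valuation on $L$ with residue field $\Fq$, which we extend to $K$. If $K=\overline{\Fp(t)}$, every valuation as in the statement arises in this way, for a suitable $Y$.

Let $\Gamma_0$ be the group generated by the $\lambda_i^{q-1}$, and let $\Gamma$ be the set of $\mu \in L^\times$ such that $\mu^{p^k} \in \Gamma_0$ for some $k$. It is contained in $\OO(Y)^\times$, which is finitely generated \cite{R57}, and it consists of principal units. Hence $\Gamma$ is free of rank $r$, and $\Gamma_0$ has finite index in it. It is enough to show that a basis $\mu_1,\hdots,\mu_r$ of $\Gamma$ is independent over $\Zp$.

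Suppose that $\prod \mu_i^{a_i}=1$ with $a_i \in \Zp$ not all zero. There are no nontrivial $p$-th roots of unity, so we can assume that some $a_i$ is a unit. Choose integers $b_i \equiv a_i \bmod p$. The element $\mu = \prod \mu_i^{b_i}$ is a $p$-th power in $\Fq\dcroc{s_1,\hdots,s_n}$, so it is killed by all the $\partial/\partial s_j$. The $s_j$ form a $p$-basis of $L$, so $\mu$ is a $p$-th power in $L$, and hence in $\Gamma$. This is impossible, since some $b_i$ is prime to $p$.
\end{proof}

\subsection{Orbits near a periodic point}
\label{subnear}

Fix an adapted valuation, and let $\CC$ be the completion of $K$. Let $g=f^\ell$ be an iterate that fixes $o$, such that the eigenvalues of $dg$ at $o$ are the $\lambda_i^{q-1}$. Let $\delta$ be the constant attached to these eigenvalues in \S\ref{subgrad}. Choose a Zariski open neighborhood $X_0$ of $o$ such that $f$ is defined and \'etale at $f^i(x)$ for all $x \in X_0$ and $0 \leq i < \ell$. After shrinking $X_0$, there is an \'etale map $y : X_0 \to \mathbf{A}^d$ with $y(o)=0$, such that the matrix of $dg$ at $o$ is triangular.

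By the inverse function theorem, the $y_i$ are analytic coordinates on a small polydisc around $o$, in which $g$ is given by convergent power series. We rescale the $y_i$ by elements of $K^\times$, so that the off-diagonal entries of $dg$ have valuation $\geq \delta$. We then multiply all the $y_i$ by the same element of very negative valuation. After this, $\BB$ is identified with an affinoid neighborhood of $o$ in $X_0(\CC)$, and the terms of degree $\geq 2$ of $g$ have valuation $\geq \delta$. Theorem \ref{local} therefore applies to $F = g|_\BB$.

The points of $\BB$ with coordinates in $K$ belong to $X(K)$, since $y$ is \'etale. The subset $(\Fpbar^\times)^d$ of $\TT$ is already Zariski dense in $X$.

\begin{theo}
\label{global}
Every $x \in \BB \cap X(K)$ has a well-defined $f$-orbit. Let $V$ be a nonempty closed subset of $X$, and let $S = \{ n \geq 0 : f^n(x) \in V\}$.
\begin{enumerate}
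\item If $x \in \TT$ and $\dim V<r$, then $S$ is $\dim V$-sparse, with a constant that does not depend on $x$.
\item If $r=d$, then $S$ is the union of some residue classes modulo $\ell$ and of a $\dim V$-sparse set.
\end{enumerate}
\end{theo}

\begin{proof}
The first claim holds because $g(\BB) \subset \BB \subset X_0(\CC)$. If $0 \leq i < \ell$, let $V_i$ be the inverse image of $V$ under the \'etale map $f^i : X_0 \to X$. The analytic set $V_i \cap \BB$ has dimension $\leq \dim V$, and $i+\ell n \in S$ if and only if $F^n(x) \in V_i \cap \BB$. We apply theorem \ref{local} to each nonempty $V_i \cap \BB$.
\end{proof}

Theorem B follows from this and prop \ref{adapted}. The example below, of the type studied in \cite{D07}, shows that the exponent is optimal.

\begin{exem}
\label{sharp}
Let $a_1,\hdots,a_d$ be distinct elements of $\Fq^\times$, and let $f(y) = ((1+a_it) y_i)_i$. The origin has rank $d$, and any extension of the $t$-adic valuation is adapted. Take $x$ with nonzero coordinates and $e<d$. The points $(x_i P(a_i))_i$, where $P$ runs through the polynomials of degree $\leq e$ with $P(0)=1$, form an affine subspace $V$ of dimension $e$. If $n = q^{m_1}+\cdots+q^{m_e}$, then $(1+a_it)^n = \prod_j (1+a_i t^{q^{m_j}})$, so that $f^n(x) \in V$. There are $\gg (\log N)^e$ such integers $n \leq N$. The return set contains no infinite arithmetic progression, because the orbit of $x$ is dense along each of them.
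\end{exem}

\subsection{Zariski dense orbits}
\label{subdense}

We can now prove theorem A. In item (2), we pass from infinitely many invariant hypersurfaces to an invariant function. This step is known (see \cite{C10}, \cite{BRS10}), and we include an argument that works in our setting.

\begin{theo}
\label{dense}
Let $f$, $o$ and $r$ be as above.
\begin{enumerate}
\item If $x \in \TT \cap X(K)$, the Zariski closure of the orbit of $x$ has dimension $\geq r$.
\item If $f$ is birational and $r \geq d-1$, then $f$ has a Zariski dense orbit or a nonconstant invariant rational function.
\end{enumerate}
\end{theo}

\begin{proof}
The set of all $n \geq 0$ is not sparse. By theorem \ref{local}, the closure of the $g$-orbit of $x \in \TT$ therefore has dimension $\geq r$. This proves (1).

Suppose now that $f$ is birational, that $r \geq d-1$, and that there is no dense orbit. Let $\overline{X}$ be a normal projective compactification of $X$. We work over a finitely generated field $L \subset K$ over which $\overline{X}$, $X_0$, $y$ and $f$ are defined. A point $x \in (\Fpbar^\times)^d \subset \TT$ is algebraic over $L$, and the closure of its $g$-orbit in the $L$-variety $\overline{X}$ has dimension $d-1$. Let $D_x$ be the sum of its components of that dimension. They meet $X_0$, on which $g$ is an open immersion, so $g$ permutes them.

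If $x'$ is another such point and $g^n(x') \in D_x$ for some $n$, then the same holds for all larger $n$, and $x' = \lim_m g^{p^m}(x')$ belongs to $D_x$. Hence if $x' \notin D_x$, then $D_{x'}$ and $D_x$ have no common component. Since $(\Fpbar^\times)^d$ is Zariski dense, we get an infinite sequence $D_1,D_2,\hdots$ of such divisors, without common components.

The divisor class group of $\overline{X}$ over $L$ is finitely generated \cite{R57}. The functions $u \in L(X)^\times$ whose divisor is a combination of the $D_j$ therefore form a group of infinite rank modulo constants. For such a $u$, the divisor of $(u \circ g)/u$ is supported on the finitely many prime divisors that $g$ contracts. Hence $(u \circ g)/u$ is constant on a subgroup of infinite rank. Choose $u_0,\hdots,u_d$ in this subgroup, with independent divisors. They are algebraically dependent, and the monomials in the $u_i$ are eigenvectors of $g^\ast$, so two distinct monomials have the same eigenvalue. Their quotient $u$ is nonconstant and $g$-invariant. The elementary symmetric functions of $u, u \circ f, \hdots, u \circ f^{\ell-1}$ are $f$-invariant, and they are not all constant.
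\end{proof}

The following corollary supports Xie's expectation about general maps.

\begin{coro}
\label{twist}
If $K \neq \Fpbar$ and $f$ is a separable dominant rational self-map of $\PP^d$, the set of $a \in \PGL_{d+1}(K)$ such that $a \circ f$ has a Zariski dense orbit is Zariski dense in $\PGL_{d+1}$.
\end{coro}

\begin{proof}
Let $Y$ be the variety of pairs $(a,o)$ such that $f$ is defined and \'etale at $o$, and $a(f(o))=o$. It is irreducible, of the same dimension as $\PGL_{d+1}$. For each $o$, the map $a \mapsto d(a \circ f)_o$ is a bundle of affine spaces over $\GL(T_o\PP^d)$. The matrices with multiplicatively independent eigenvalues are Zariski dense in this group: they exist since $K \neq \Fpbar$, and we can multiply their eigenvalues by arbitrary roots of unity. The pairs for which $o$ has rank $d$ are therefore dense in $Y$. At such a pair $1$ is not a multiplier, so $Y \to \PGL_{d+1}$ is quasi-finite there, and hence dominant. We conclude by theorem \ref{dense}.
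\end{proof}

\section{Perturbations of the identity}
\label{secid}

We finally construct limit derivations for maps that need not have a periodic point. In this section, the residue field of $\CC$ is $\Fpbar$. Let $t \in \mm_\CC$ be nonzero, and let $F(y) = y + t \cdot h(y)$ with $h_i \in R$ and $\val(h_i) \geq 0$. Let $\overline{h}_i \in \Fpbar[y] \subset R$ be the reduction of $h_i$.

\subsection{The vector field and its $p$-th powers}
\label{subvf}

Let $D = \sum_i \overline{h}_i \, \partial/\partial y_i$. The $D^{p^j}$ are commuting derivations of $\Fpbar[y]$. Let $W_D = \det(D^{p^j} y_i)_{1 \leq i,j \leq d}$.

\begin{exem}
\label{moore}
If $D = \sum_i a_i y_i \, \partial/\partial y_i$ where the $a_i$ are $p$-th powers in $\Fpbar[y]$, then $W_D = y_1 \cdots y_d \cdot \det(a_i^{p^j})$. This Moore determinant is nonzero if the $a_i$ are linearly independent over $\Fp$. In particular, for each $e \geq 1$, the condition $W_D \neq 0$ defines a nonempty Zariski open set of vector fields of degree $\leq e$.
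\end{exem}

Let $\nn$ be the ideal $(y_1^p,\hdots,y_d^p)$ of $\Fpbar[y]$. It is stable under every derivation.

\begin{lemm}
\label{semisimple}
If $W_D(0) \neq 0$, there is a power $q>1$ of $p$ such that $D^q-D$ maps $\Fpbar[y]$ into $\nn$.
\end{lemm}

\begin{proof}
Let $\OO$ be the local ring of $\Fpbar[y]$ at $0$. The $D^{p^j}$ with $1 \leq j \leq d$ form a basis of the derivations of $\OO$, so that $D = \sum_{j=1}^d b_j D^{p^j}$ with $b_j \in \OO$. Taking the bracket with $D^{p^i}$, we get $D^{p^i}(b_j)=0$ for all $i$ and $j$. Hence $b_j$ is killed by every derivation, so it is a $p$-th power, and $b_j \equiv b_j(0) \bmod \nn\OO$. The endomorphism $D$ of $\Fpbar[y]/\nn = \OO/\nn\OO$ is therefore killed by the separable polynomial $T - \sum_j b_j(0) T^{p^j}$. This polynomial divides $T^q-T$ for some $q$.
\end{proof}

\subsection{Return times}
\label{subidret}

If $\rho \in \val(\CC^\times)$ and $0<\rho<\val(t)$, let $\BB_\rho$ be the polydisc defined by $\val(y_i) \geq \rho$ for all $i$. Let $R_\rho$ be its Tate algebra, with the Gauss valuation $\val_\rho(\sum c_k y^k) = \inf_k (\val(c_k) + \rho |k|)$. The map $F$ preserves $\BB_\rho$ and $\val_\rho(\sigma-1) \geq \val(t)-\rho>0$, so that \S\ref{seccount} applies to $R_\rho$.

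\begin{prop}
\label{alltrans}
If $W_D(0) \neq 0$ and $\rho$ is small enough, every nonzero prime ideal of $R_\rho$ is transverse.
\end{prop}

\begin{proof}
Let $T = (\sigma-1)/t$, and let $\eta>0$ be the minimum of $\val(t)$ and of the $\val(h_i-\overline{h}_i)$. If $\partial^{[k]}$ denotes the divided power derivatives, Taylor's formula gives
\[ T - D = \sum_i (h_i-\overline{h}_i) \frac{\partial}{\partial y_i} + \sum_{|k| \geq 2} t^{|k|-1} h^k \partial^{[k]}. \]
Since $\val_\rho(\partial^{[k]}) \geq -\rho|k|$, we have $\val_\rho(T-D) \geq \eta-2\rho$.

We endow the Banach space $R_\rho$ with the equivalent valuation
\[ \val'\Big(\sum_k c_k y^k\Big) = \inf_k \Big( \val(c_k) + p \rho \sum_i \lfloor k_i/p \rfloor \Big). \]
We have $\val' \leq \val_\rho \leq \val' + dp\rho$, so the two valuations of an operator differ by at most $dp\rho$. If $\rho < \eta/(2+dp)$, then $\val'(T-D)>0$. The derivation $D$ preserves $\Fpbar[y]$ and commutes with multiplication by the $y_i^p$. This implies that $\val'(D) \geq 0$ and, by lemma \ref{semisimple}, that $\val'(D^q-D) \geq p\rho$. Hence $\val'(T) \geq 0$ and $\val'(T^q-T)>0$.

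By lemma \ref{teich}, $\xi = \lim_j T^{q^j}$ exists, $\xi^q=\xi$, and $\val'(T-\xi) \geq c$ for some $c>0$. We have $T^{p^m} = t^{-p^m}(\sigma^{p^m}-1)$, and \eqref{frob} gives $\val_\rho(T^{p^m}-\xi^{p^m}) \geq cp^m - dp\rho$. Since $\sigma^{q^j}$ is multiplicative,
\[ T^{q^j}(\phi\psi) = T^{q^j}(\phi) \cdot \psi + \phi \cdot T^{q^j}(\psi) + t^{q^j} \, T^{q^j}(\phi) \cdot T^{q^j}(\psi). \]
Letting $j \to +\infty$, we see that $\xi$ is a derivation. Therefore $(R_\rho,\xi)$ is a limit derivation.

We have $\val'(\xi^{p^j}-D^{p^j})>0$ and $\val'(y_i)=0$. Hence $\val_\rho(\xi^{p^j} y_i - D^{p^j} y_i)>0$, and $\det(\xi^{p^j} y_i)_{1 \leq i,j \leq d}$ differs from $W_D(0)$ by an element of positive valuation. It is thus a unit of $R_\rho$. A prime that is not transverse is stable under the derivations $\xi^{p^j}$, and so it is zero by lemma \ref{tangent}.
\end{proof}

\begin{theo}
\label{nearid}
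If $x \in \BB$ and $W_D(\overline{x}) \neq 0$, the return set of $x$ to any nonempty proper closed analytic subset $V$ of $\BB$ is $\dim V$-sparse. In particular, no such subset contains the orbit of $x$.
\end{theo}

\begin{proof}
After a translation, we can assume that $x=0$. The orbit of $x$ is then contained in $\BB_\rho$, and $V \cap \BB_\rho$ has dimension $\leq \dim V < d$. We conclude by prop \ref{alltrans} and coro \ref{sparse}.
\end{proof}

\begin{coro}
\label{parab}
Suppose that $X$ and $f$ are defined over $\Fpbar$, and that $f$ is defined at a fixed point $o \in X(\Fpbar)$. Assume that in local coordinates, $f(y) = y+h(y)+\bigO(y^{e+1})$ with $h$ homogeneous of degree $e \geq 2$, and that $W_D \neq 0$ where $D = \sum_i h_i \, \partial/\partial y_i$. If $K \neq \Fpbar$, there is a point of $X(K)$ whose orbit is Zariski dense.
\end{coro}

\begin{proof}
We can assume that $K=\overline{\Fp(\tau)}$. Let $\CC$ be its completion for an extension of the $\tau$-adic valuation. In the coordinates $z=y/\tau$, the map $f$ is given by $z \mapsto z + \tau^{e-1}(h(z)+\bigO(\tau))$. We apply theorem \ref{nearid}, with $t=\tau^{e-1}$, to a point $z \in \Fpbar^d$ such that $W_D(z) \neq 0$.
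\end{proof}

By example \ref{moore}, the corollary applies if $h = (y_1^{p+1},\hdots,y_d^{p+1})$, whatever the terms of higher degree may be.

\end{document}
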